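\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{R}^2_+}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Neumann problem with $A_\infty$-measures]{A short proof of the solvability of the Neumann problem in planar graph Lipschitz domains with $A_\infty$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

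\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ballesta-Yag\"ue and Carro on the unique $L^p$-solvability of the Neumann problem in a planar graph Lipschitz domain with an $A_\infty$-measure on the boundary. Weighted Hardy spaces and analytic extensions of weights are replaced by one inequality between distribution functions, which follows from Chebyshev's inequality and the bound on the argument of the derivative of the conformal map. The same method gives their Lorentz space results, with one hypothesis removed, and their results on the Regularity problem. At the Hardy space endpoint, we show that the cancellation condition on the atoms has to be changed, and we prove the corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$-theory of the Laplacian in Lipschitz domains goes back to Dahlberg \cite{Dah} for the Dirichlet problem, and the sharp range for the Neumann problem is due to Dahlberg and Kenig \cite{DK}. In the plane, these problems can be moved to the half-plane by a conformal mapping $\Phi$, where they become weighted inequalities. Kenig \cite{Ke} solved in this way the Dirichlet problem with an $A_\infty$-measure on the boundary. The Neumann problem for arc-length was treated in unpublished work of Fabes and Kenig, which is presented and extended in \cite{CNO}. For power weights, see \cite{LCB}.

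Ballesta-Yag\"ue and Carro obtained the following result for general $A_\infty$-measures. Here $\Omega$ is the domain above a Lipschitz graph $\Lambda$, and $\Phi(\nu)=(\nu\circ\Phi)|\Phi'|$. The remaining notation is explained in Section \ref{sec:prelim}.

\begin{theorem}[Theorem 1.4 in \cite{BYC}]\label{thm:main}
Let $1<p<\infty$ and $\nu\in A_\infty(\Lambda)$, and assume that $|\Phi'|^{-p}\Phi(\nu)\in A_p(\R)$. For every $g\in L^p(\Lambda,\nu)$, the Neumann problem with datum $g$ has a solution $v$ such that
\[
\|\M_\alpha(\nabla v)\|_{L^p(\Lambda,\nu)}\lesssim\|g\|_{L^p(\Lambda,\nu)}
\]
for every admissible aperture $\alpha$. Any solution $\tilde v$ with $\M_\alpha(\nabla\tilde v)\in L^p(\Lambda,\nu)$ for some admissible $\alpha$ differs from $v$ by a constant.
\end{theorem}

The candidate for the solution is explicit: in the half-plane variable its complex gradient is $F/\Phi'$, where $F$ is a Cauchy integral. The maximal function of $F$ is controlled by classical estimates. The difficulty is to take the factor $1/\Phi'$ out of the supremum that defines the maximal function of $F/\Phi'$.

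In \cite{BYC}, following \cite{CNO}, this is done with the theory of weighted Hardy spaces. One shows that the powers of $\Phi'$ belong to a class of analytic extensions of weights, defined through a Smirnov-type condition \cite{BY}. Then one applies two isomorphism theorems of Kenig \cite[Theorem 2.8 and Corollary 2.18]{Ke}. Non-tangential regions are compared by means of \cite{JK82}, and uniqueness is deduced from a theorem in \cite{CNS}. The Lorentz endpoints need a second argument, based on the Poisson majorization of $\log|F|$ and an approximation procedure. We know of no shorter proof of Theorem \ref{thm:main} in the literature.

\subsection{Main results}

Our purpose is to prove Theorem \ref{thm:main} without any of these tools. The difficulty just described is removed by the following inequality, in which $F$ need not be holomorphic and no exponent appears. We write $\N_\beta$ for the non-tangential maximal operator of the half-plane, and $L$ for the Lipschitz constant of $\Lambda$.

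\begin{theorem}\label{thm:transfer}
Let $\nu\in A_\infty(\Lambda)$, let $\alpha$ be admissible and let $\beta=\alpha+\arctan L$. Given any function $F\colon\Hp\to\mathbb C$, define $G$ in $\Omega$ and $h$ on $\Lambda$ by
\[
G\circ\Phi=\frac{F}{\Phi'},\qquad h\circ\Phi=\frac{\N_\beta F}{|\Phi'|}.
\]
Then, with $C$ depending only on $L$, $\alpha$ and $\nu$,
\[
\nu(\{\M_\alpha G>C\lambda\})\le C\,\nu(\{h>\lambda\}),\qquad\lambda>0.
\]
\end{theorem}

The reason is that $\Phi'$ and $1/\Phi'$ have positive real part. This forces $|\Phi'(t)|$ to be comparable to $|\Phi'(z)|$ for at least half of the points $t$ in the interval below $z$.

Theorems \ref{thm:transfer} and \ref{thm:main} are proved in Section \ref{sec:Lp}. The proofs use only classical facts: the basic properties of $\Phi$, the theorems of Fatou, Herglotz and Koebe, and the $A_p$-estimates for the Hardy--Littlewood maximal operator and the maximal Hilbert transform.

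The remaining sections deal with the other solvability theorems of \cite{BYC}. One of them cannot be proved as stated. Theorem 1.5 in \cite{BYC} concerns atoms with $\int a\,\nu\,ds=0$, and we give a counterexample to it in Section \ref{sec:example}. It becomes true for the space $\mathcal H^1(\Lambda,\nu)$ built on atoms with $\int a\,ds=0$. The two spaces coincide when $\nu=1$.

\begin{theorem}\label{thm:hardy}
If $\nu\in A_\infty(\Lambda)$ and $\nu\circ\Phi\in A_1(\R)$, then the Neumann problem is uniquely solvable in $X=\mathcal H^1(\Lambda,\nu)$ with $Y=L^1(\Lambda,\nu)$.
\end{theorem}

The next result contains Theorem 1.7 in \cite{BYC}. It shows that the extra integrability condition imposed there at the left endpoint is unnecessary.

\begin{theorem}\label{thm:lorentz}
If $1<p<\infty$, $\nu\in A_\infty(\Lambda)$ and $(|\Phi'|,\Phi(\nu))\in\mathcal S_p^{\mathcal R}$, then the Neumann problem is solvable in $X=L^{p,1}(\Lambda,\nu)$ with $Y=L^{p,\infty}(\Lambda,\nu)$.
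\end{theorem}

The last result contains Theorems 1.3 and 1.8 in \cite{BYC}.

\begin{theorem}\label{thm:DR}
Let $\nu\in A_\infty(\Lambda)$.
\begin{enumerate}
\item If $1\le p<\infty$ and $\Phi(\nu)\in A_p^{\mathcal R}(\R)$, then the Dirichlet problem is solvable in $X=L^{p,1}(\Lambda,\nu)$ with $Y=L^{p,\infty}(\Lambda,\nu)$.
\item Under the hypotheses of any of Theorems \ref{thm:main}, \ref{thm:hardy} and \ref{thm:lorentz}, the Regularity problem is solvable with the same spaces as the Neumann problem. In the first two cases the solution is unique.
\end{enumerate}
\end{theorem}

Several ingredients are borrowed. The reduction to the half-plane is that of \cite{CNO,BYC}. Lemma \ref{lem:sector}(2) is the step by which Calder\'on \cite{Cal} proved that $|\Phi'|\in A_2$; see the exposition in \cite[Theorem 1.9]{JK26}. Lemma \ref{lem:sector}(1) is an explicit form of a known comparison of cones \cite{JK82}, and its proof is that of the Noshiro--Warschawski theorem \cite[Chapter 2]{Dur}. Enclosing a level set in a level set of the maximal function of an indicator is the device of Fefferman and Stein \cite{FS} for changing apertures. The earlier results closest to Theorem \ref{thm:transfer} are the norm inequalities for holomorphic functions in \cite[Corollary 2.18]{Ke}, \cite{BY} and \cite[Section 6]{BYC}.

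\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Graph Lipschitz domains}

Fix $\gamma\colon\R\to\R$ with Lipschitz constant $L$, and put
\[
\Omega=\{\zeta\in\mathbb C:\im\zeta>\gamma(\re\zeta)\},\qquad\Lambda=\partial\Omega,\qquad\theta=\arctan L.
\]
We denote arc-length on $\Lambda$ by $s$ and the outer unit normal by $\mathbf n$. An aperture $\alpha$ is \emph{admissible} if $0<\alpha<\frac\pi2-\theta$. Throughout the paper $\alpha$ is admissible and
\[
\beta=\alpha+\theta<\tfrac\pi2 .
\]
Let $\Gamma_\alpha(\xi)=\{\zeta\neq\xi:|\arg(\zeta-\xi)-\frac\pi2|<\alpha\}$. For functions $G$ in $\Omega$ and $F$ in $\Hp$, set
\[
\M_\alpha G(\xi)=\sup_{\Gamma_\alpha(\xi)}|G|\quad(\xi\in\Lambda),\qquad
\N_\beta F(t)=\sup_{\Gamma_\beta(t)}|F|\quad(t\in\R).
\]
Both are lower semicontinuous. The interval below $z=x+iy\in\Hp$ is
\[
I_z=\{t\in\R:z\in\Gamma_\beta(t)\}=(x-y\tan\beta,\ x+y\tan\beta).
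\]
Implicit constants may depend on $L$, $\alpha$, the exponents and the weights.

\subsection{Conformal mapping}

Let $\Phi\colon\Hp\to\Omega$ be conformal with $\Phi(\infty)=\infty$. We use the following classical properties; see \cite[Section 1]{Ke} or \cite[Theorem 1.9]{JK26}. The map $\Phi$ extends to a homeomorphism of the closures, and it is locally absolutely continuous on $\R$. For a.e.\ $t\in\R$, the derivative $\Phi'(t)$ is non-zero and is the non-tangential limit of $\Phi'(z)$. In particular, $s(\Phi(E))=\int_E|\Phi'|$, and null sets correspond to null sets. Finally,
\begin{equation}\label{eq:arg}
|\arg\Phi'(z)|\le\theta,\qquad z\in\Hp .
\end{equation}

\begin{remark}
For completeness, here is a standard short proof of \eqref{eq:arg}. If $\theta\le\arg e\le\pi-\theta$ and $r>0$, then $\psi_r=\Phi^{-1}(\Phi+re)$ is a holomorphic self-map of $\Hp$ whose iterates $\psi_{nr}$ tend to $\infty$. By the Denjoy--Wolff theorem, $\im\psi_r(z)\ge\im z$. Differentiating at $r=0$ gives $\im(e/\Phi'(z))\ge0$ for all such $e$, which is \eqref{eq:arg}.
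\end{remark}

Neumann data are moved from $\Lambda$ to $\R$ by the bijection $Tg=(g\circ\Phi)|\Phi'|$. A change of variables gives
\begin{equation}\label{eq:isometry}
\|g\|_{L^p(\Lambda,\nu)}=\|Tg\|_{L^p(w)},\qquad w=|\Phi'|^{-p}\Phi(\nu).
\end{equation}

For a real harmonic function $v$ in $\Omega$, let
\[
F_v=(\partial_x-i\partial_y)(v\circ\Phi).
\]
This function is holomorphic and determines $v$ up to a constant. Every holomorphic function in $\Hp$ arises in this way, as one sees by taking the real part of a primitive. By the chain rule, and since $\mathbf n(\Phi(t))=-i\Phi'(t)/|\Phi'(t)|$,
\begin{equation}\label{eq:grad}
|\nabla v|\circ\Phi=\frac{|F_v|}{|\Phi'|},\qquad
|\Phi'(t)|\,\nabla v(\Phi(z))\cdot\mathbf n(\Phi(t))=\im\Big(F_v(z)\frac{\Phi'(t)}{\Phi'(z)}\Big).
\end{equation}

\subsection{The boundary value problems}

By linearity, we may take data and solutions to be real-valued.

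\begin{definition}
A harmonic function $v$ in $\Omega$ solves the \emph{Neumann problem} with datum $g$ if, for some admissible $\alpha$ and a.e.\ $\xi\in\Lambda$, we have $\nabla v(\zeta)\cdot\mathbf n(\xi)\to g(\xi)$ as $\zeta\to\xi$ in $\Gamma_\alpha(\xi)$. It solves the \emph{Dirichlet problem} if $v(\zeta)\to g(\xi)$ in the same sense.

The Neumann problem is \emph{solvable in $X$ with $Y$} if every $g\in X$ has a solution with $\|\M_\alpha(\nabla v)\|_Y\lesssim\|g\|_X$. For the Dirichlet problem one requires $\|\M_\alpha v\|_Y\lesssim\|g\|_X$. The \emph{Regularity problem} is the Dirichlet problem for locally absolutely continuous $g$ with $g'=dg/ds\in X$, together with the estimate $\|\M_\alpha(\nabla v)\|_Y\lesssim\|g'\|_X$.

Uniqueness refers to the class of solutions with $\M_\alpha(\nabla v)\in Y$ for some admissible $\alpha$. For the Neumann problem it is understood modulo constants.
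\end{definition}

The complex tangential derivative used in \cite{BYC} has the same modulus as $dg/ds$, so it leads to the same Regularity problem in Lebesgue and Lorentz spaces.

\subsection{Weights}

Let $M$ be the Hardy--Littlewood maximal operator, and let
\[
H^*f(t)=\sup_{y>0}\Big|\int_{|\tau-t|>y}\frac{f(\tau)}{\tau-t}\,d\tau\Big|.
\]
We use the usual classes $A_p(\R)$ and $A_\infty(\R)=\bigcup_pA_p(\R)$; see \cite[Chapter 7]{Gra}. The classes $A_p(\Lambda)$ and the maximal operator $M_\Lambda$ are obtained by identifying $\Lambda$ with $\R$ through arc-length. We write $\nu(E)=\int_E\nu\,ds$.

\begin{theorem}[\cite{Muc,HMW}]\label{thm:Ap}
If $1<p<\infty$ and $w\in A_p(\R)$, then $M$ and $H^*$ are bounded on $L^p(w)$.
\end{theorem}

Let $\Ll$ be the space $L^1(\R,dt/(1+|t|))$. We have the continuous inclusion
\begin{equation}\label{eq:embed}
L^p(w)\subset\Ll,\qquad w\in A_p(\R),\quad1\le p<\infty.
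\end{equation}
For $p>1$ this follows from H\"older's inequality, because $(1+|t|)^{-1}\simeq M\one_{(-1,1)}$ belongs to $L^{p'}(w^{1-p'})$ by Theorem \ref{thm:Ap}. For $p=1$ it follows from $w\gtrsim Mw\gtrsim(1+|t|)^{-1}$.

\subsection{Poisson and Cauchy integrals}

For $z=x+iy\in\Hp$, let
\[
P[f](z)=\frac1\pi\int_\R\frac{y\,f(t)}{|t-z|^2}\,dt,\qquad
\Cc f(z)=\frac1\pi\int_\R\frac{f(t)}{t-z}\,dt .
\]
If $f\in\Ll$ is real, then $\Cc f$ is holomorphic and $\im\Cc f=P[f]$. Both $\Cc f(iy)$ and $P[f](iy)$ tend to $0$ as $y\to\infty$, by dominated convergence.

\begin{theorem}[Fatou, Herglotz; see Chapter I of \cite{Gar}]\label{thm:fatou}
\leavevmode
\begin{enumerate}
\item If $\int|f|(1+t^2)^{-1}dt<\infty$, then $P[f]\to f$ non-tangentially a.e., $P[f](\cdot+iy)\to f$ in $L^1_{\rm loc}$ as $y\to0$, and $\N_\beta P[f]\lesssim Mf$.
\item A non-negative harmonic function $U$ in $\Hp$ has a finite non-tangential limit $U^*$ a.e., and $P[U^*]\le U$.
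\end{enumerate}
\end{theorem}

We need two elementary kernel estimates. First, the Poisson kernel is at least $\sin(2\beta)/(\pi|I_z|)$ on $I_z$, so
\begin{equation}\label{eq:box}
\frac1{|I_z|}\int_{I_z}k\le\frac{\pi}{\sin2\beta}\,P[k](z),\qquad k\ge0 .
\end{equation}
Second, if $z\in\Gamma_\beta(t)$, then $|\tau-z|\simeq|\tau-t|+y$ for all $\tau\in\R$, and hence
\[
\Big|\frac1{\tau-z}-\frac{\one_{\{|\tau-t|>y\}}}{\tau-t}\Big|\lesssim\frac{y}{(\tau-t)^2+y^2}.
\]
Integrating against $|f|$, we get the familiar bound
\begin{equation}\label{eq:cauchy}
\N_\beta(\Cc f)\lesssim H^*f+Mf,\qquad f\in\Ll .
\end{equation}

\section{The Neumann problem in \texorpdfstring{$L^p(\Lambda,\nu)$}{Lp}}\label{sec:Lp}

\subsection{Two consequences of the bound on the argument}

\begin{lemma}\label{lem:sector}
Let $z\in\Hp$ and $K=\pi/(\cos\theta\sin2\beta)$.
\begin{enumerate}
\item If $t\in\R$ and $\Phi(z)\in\Gamma_\alpha(\Phi(t))$, then $z\in\Gamma_\beta(t)$; that is, $t\in I_z$.
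\item For both choices of sign, $\displaystyle\frac1{|I_z|}\int_{I_z}|\Phi'(t)|^{\pm1}\,dt\le K\,|\Phi'(z)|^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The non-zero number $(\Phi(z)-\Phi(t))/(z-t)$ is the limit, as $\varepsilon\to0$, of the averages of $\Phi'$ over the segments $[t+i\varepsilon,z]$. By \eqref{eq:arg} and convexity, its argument lies in $[-\theta,\theta]$. So the directions of $\Phi(z)-\Phi(t)$ and $z-t$ differ by at most $\theta$.

(2) Let $W=(\Phi')^{\pm1}$. By \eqref{eq:arg}, $\re W\ge|W|\cos\theta>0$. Thus \eqref{eq:box} and Theorem \ref{thm:fatou}(2) give
\[
\frac1{|I_z|}\int_{I_z}|W|\le K\,P[(\re W)^*](z)\le K\re W(z)\le K|W(z)|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer}}

Suppose that $\M_\alpha G(\xi)>4K\lambda$. Choose $z$ with $\Phi(z)\in\Gamma_\alpha(\xi)$ and $|F(z)|>4K\lambda|\Phi'(z)|$. By Lemma \ref{lem:sector}(1), the arc $J=\Phi(I_z)$ contains $\xi$. Let
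\[
E=\Big\{t\in I_z:\ \frac{|\Phi'(z)|}{4K}\le|\Phi'(t)|\le4K|\Phi'(z)|\Big\}.
\]
By Lemma \ref{lem:sector}(2) and Chebyshev's inequality, each of the two conditions fails on at most a quarter of $I_z$. Hence $|E|\ge|I_z|/2$, and
\[
s(\Phi(E))=\int_E|\Phi'|\ge\frac{|I_z|\,|\Phi'(z)|}{8K}\ge\frac1{8K^2}\int_{I_z}|\Phi'|=\frac{s(J)}{8K^2}.
\]
For $t\in E$ we have $\N_\beta F(t)\ge|F(z)|>\lambda|\Phi'(t)|$, so $h>\lambda$ on $\Phi(E)$. We have shown that
\[
\{\M_\alpha G>4K\lambda\}\subset\big\{M_\Lambda\one_{\{h>\lambda\}}\ge(8K^2)^{-1}\big\}.
\]
Since $\nu\in A_q(\Lambda)$ for some $q>1$, the operator $M_\Lambda$ is bounded on $L^q(\Lambda,\nu)$. Therefore the last set has $\nu$-measure at most $C\nu(\{h>\lambda\})$. \qed

\subsection{Existence and uniqueness}

If $Tg\in\Ll$, we denote by $v_g$ a harmonic function in $\Omega$ with
\[
F_{v_g}=\Cc(Tg).
\]

\begin{proposition}\label{prop:exist}
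Let $\nu\in A_\infty(\Lambda)$, and let $Y$ be $L^p(\Lambda,\nu)$ or $L^{p,\infty}(\Lambda,\nu)$, with $1\le p<\infty$. Suppose that $Tg\in\Ll$ and that $h=T^{-1}\N_\beta\Cc(Tg)$ belongs to $Y$. Then $v_g$ solves the Neumann problem with datum $g$, and $\|\M_\alpha(\nabla v_g)\|_Y\lesssim\|h\|_Y$.
\end{proposition}

\begin{proof}
Let $F=\Cc(Tg)$. The estimate follows from Theorem \ref{thm:transfer} and the first identity in \eqref{eq:grad}.

For a.e.\ $t$ we have $\N_\beta F(t)<\infty$, and also $\Phi'(z)\to\Phi'(t)\ne0$ and $\im F(z)=P[Tg](z)\to Tg(t)$ as $z\to t$ in $\Gamma_\beta(t)$. Fix such a $t$ and let $\Phi(z)\to\Phi(t)$ in $\Gamma_\alpha(\Phi(t))$. By Lemma \ref{lem:sector}(1), $z\to t$ in $\Gamma_\beta(t)$. So the right-hand side of the second identity in \eqref{eq:grad} tends to $Tg(t)=|\Phi'(t)|\,g(\Phi(t))$, which is the boundary condition.
\end{proof}

\begin{proposition}\label{prop:unique}
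Let $v$ be harmonic in $\Omega$, and suppose that $k=T(\M_\alpha(\nabla v))\in\Ll$. Then $F=F_v$ has a non-tangential limit $F^*\in\Ll$, and
\begin{equation}\label{eq:rep}
F=P[F^*]=\Cc(\im F^*)=-i\,\Cc(\re F^*).
\end{equation}
If $v$ solves the Neumann problem with datum $g$, then $v-v_g$ is constant.
\end{proposition}

\begin{proof}
Let $z=x+iy\in\Hp$, $\zeta=\Phi(z)$ and $d=\im\zeta-\gamma(\re\zeta)$. By Koebe's one-quarter theorem \cite[Chapter 2]{Dur}, $\Omega$ contains the disc with centre $\zeta$ and radius $y|\Phi'(z)|/4$. Hence $y|\Phi'(z)|\le4d$.

The set $J=\{\xi\in\Lambda:\zeta\in\Gamma_\alpha(\xi)\}$ contains every $\xi\in\Lambda$ with $|\re(\xi-\zeta)|<d/(L+\cot\alpha)$, so $s(J)\gtrsim y|\Phi'(z)|$. Moreover, $J\subset\Phi(I_z)$ by Lemma \ref{lem:sector}(1). Using \eqref{eq:box},
\[
|F(z)|=|\nabla v(\zeta)|\,|\Phi'(z)|\lesssim\frac1y\int_J\M_\alpha(\nabla v)\,ds\le\frac1y\int_{I_z}k\lesssim P[k](z).
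\]

Let $U$ be the real or the imaginary part of $F$. We have just seen that $CP[k]\pm U\ge0$ for some constant $C$. By Theorem \ref{thm:fatou}, $U^*$ exists, $|U^*|\le Ck$, and $P[Ck\pm U^*]\le CP[k]\pm U$. The two signs together give $U=P[U^*]$, and so $F=P[F^*]$.

It follows that the holomorphic function $F-\Cc(\im F^*)$ is real, hence constant. It tends to $0$ along the imaginary axis, so it vanishes. The same reasoning for $iF$ completes \eqref{eq:rep}.

Finally, suppose that $v$ has Neumann datum $g$, and let $\Phi(z)\to\Phi(t)$ vertically in \eqref{eq:grad}. Then $z\to t$ in $\Gamma_\beta(t)$, and we obtain $Tg=\im F^*$ a.e. Thus $F_v=\Cc(Tg)=F_{v_g}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $w=|\Phi'|^{-p}\Phi(\nu)\in A_p(\R)$. By \eqref{eq:isometry} and \eqref{eq:embed}, $Tg\in L^p(w)\subset\Ll$. By \eqref{eq:isometry}, \eqref{eq:cauchy} and Theorem \ref{thm:Ap},
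\[
\|T^{-1}\N_\beta\Cc(Tg)\|_{L^p(\Lambda,\nu)}=\|\N_\beta\Cc(Tg)\|_{L^p(w)}\lesssim\|Tg\|_{L^p(w)}=\|g\|_{L^p(\Lambda,\nu)} .
\]
Proposition \ref{prop:exist} shows that $v_g$, which does not depend on $\alpha$, is a solution with the required estimate.

If $\tilde v$ is a solution with $\M_\alpha(\nabla\tilde v)\in L^p(\Lambda,\nu)$, then $T(\M_\alpha(\nabla\tilde v))\in L^p(w)\subset\Ll$. By Proposition \ref{prop:unique}, $\tilde v-v_g$ is constant. \qed

\section{The Neumann problem in \texorpdfstring{$\mathcal H^1(\Lambda,\nu)$}{H1}}

We use weighted atoms of the kind considered in \cite{GC}.

\begin{definition}\label{def:atom}
An \emph{atom} is a function $a$ supported in a bounded arc $J\subset\Lambda$, with $|a|\le1/\nu(J)$ and $\int_\Lambda a\,ds=0$. The space $\mathcal H^1(\Lambda,\nu)$ consists of the sums $\sum\lambda_ja_j$, where the $a_j$ are atoms and $\sum|\lambda_j|<\infty$. The norm is the infimum of $\sum|\lambda_j|$ over all such representations.
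\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Put $\sigma=|\Phi'|$ and $w=\nu\circ\Phi$, which is the weight in \eqref{eq:isometry} for $p=1$. Let $a$ be an atom on $J=\Phi(I)$ and let $f=Ta$. Then $f$ is supported in $I$, and
\[
\int f=0,\qquad\int|f|\,w\le1,\qquad|f|\le\frac{\sigma}{\nu(J)}.
\]
We claim that $\|\N_\beta\Cc f\|_{L^1(w)}\lesssim1$.

\medskip\noindent\textbf{Outside $2I$.} Let $c$ be the centre of $I$. If $t\notin2I$, $z\in\Gamma_\beta(t)$ and $\tau\in I$, then $|(\tau-z)^{-1}-(c-z)^{-1}|\lesssim|I|\,|t-\tau|^{-2}$. Since $\int f=0$ and $w\in A_1$,
\[
\int_{\R\setminus2I}(\N_\beta\Cc f)\,w\lesssim\int_I|f(\tau)|\int_{|t-\tau|\ge|I|/2}\frac{|I|\,w(t)}{|t-\tau|^2}\,dt\,d\tau\lesssim\int|f|\,Mw\lesssim1 .
\]

\noindent\textbf{Inside $2I$.} Multiplying the two inequalities of Lemma \ref{lem:sector}(2) shows that $\sigma\in A_2(\R)$. So $\sigma$ on $\R$ and $\nu$ on $\Lambda$ satisfy reverse H\"older inequalities with a common exponent $r>1$ \cite[Chapter 7]{Gra}. Let $\varepsilon=(r-1)/r'$ and $q=1+\varepsilon$, and let $\sigma_I=s(J)/|I|$ be the average of $\sigma$ on $I$. H\"older's inequality on $J$ gives
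\[
\int_I\sigma^qw=\int_J(\sigma\circ\Phi^{-1})^\varepsilon\,\nu\,ds\le\Big(\int_J\nu^r\,ds\Big)^{1/r}\Big(\int_I\sigma^r\Big)^{1/r'}\lesssim\nu(J)\,\sigma_I^{\varepsilon}.
\]
Also $\nu(J)=\int_I\sigma w\gtrsim\sigma_I\,w(I)$, because $w\in A_1$. Hence $\|f\|_{L^q(w)}^q\lesssim(\sigma_I/\nu(J))^\varepsilon\lesssim w(I)^{-\varepsilon}$. As $w$ is doubling and belongs to $A_q$, \eqref{eq:cauchy} and Theorem \ref{thm:Ap} yield
\[
\int_{2I}(\N_\beta\Cc f)\,w\lesssim w(2I)^{1/q'}\|f\|_{L^q(w)}\lesssim1 .
\]
This proves the claim.

\medskip
If $g=\sum\lambda_ja_j$, then $Tg=\sum\lambda_jTa_j$ in $L^1(w)$, and so in $\Ll$ by \eqref{eq:embed}. Thus $\N_\beta\Cc(Tg)\le\sum|\lambda_j|\,\N_\beta\Cc(Ta_j)$, and $\|\N_\beta\Cc(Tg)\|_{L^1(w)}\lesssim\|g\|_{\mathcal H^1(\Lambda,\nu)}$. Propositions \ref{prop:exist} and \ref{prop:unique} now apply as in the proof of Theorem \ref{thm:main}.
\end{proof}

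\section{The Neumann problem in \texorpdfstring{$L^{p,1}(\Lambda,\nu)$}{Lp1}}

A family $\mathcal S$ of intervals is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$. Let $\mathcal A_{\mathcal S}f=\sum_{Q\in\mathcal S}\big(|Q|^{-1}\int_Qf\big)\one_Q$. In our notation, the hypothesis $(|\Phi'|,\Phi(\nu))\in\mathcal S_p^{\mathcal R}$ of \cite{BYC} reads
\begin{equation}\label{eq:SpR}
\|T^{-1}\mathcal A_{\mathcal S}Tg\|_{L^{p,\infty}(\Lambda,\nu)}\le C_\eta\|g\|_{L^{p,1}(\Lambda,\nu)}
\end{equation}
for every $\eta\in(0,1)$ and every $\eta$-sparse family $\mathcal S$.

We use sparse domination in the following form; see \cite{Lac,HRT} for $H^*$ and \cite{Ler} for $M$. There are absolute constants $m$, $\eta$ and $C$ such that, for every compactly supported $f\in L^1(\R)$, there are $\eta$-sparse families $\mathcal S_1,\dots,\mathcal S_m$ with
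\begin{equation}\label{eq:sparse}
H^*f+Mf\le C\sum_{j=1}^m\mathcal A_{\mathcal S_j}|f|\quad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
Let $g\in L^{p,1}(\Lambda,\nu)$ and $f=Tg$. The family $\mathcal S=\{(-2^j,2^j):j\ge0\}$ is $\frac12$-sparse, and $\mathcal A_{\mathcal S}|f|\gtrsim\|f\|_\Ll$ on $(-1,1)$. By \eqref{eq:SpR} the left-hand side is finite a.e., so $f\in\Ll$.

Let $f_n=f\one_{(-n,n)}$. By \eqref{eq:cauchy}, \eqref{eq:sparse} and \eqref{eq:SpR},
\[
\|T^{-1}\N_\beta\Cc f_n\|_{L^{p,\infty}(\Lambda,\nu)}\lesssim\|g\|_{L^{p,1}(\Lambda,\nu)}
\]
uniformly in $n$. Since $\Cc f_n\to\Cc f$ pointwise, we have $\N_\beta\Cc f\le\liminf_n\N_\beta\Cc f_n$. By Fatou's lemma the same bound holds for $f$, and Proposition \ref{prop:exist} applies.
\end{proof}

\section{The Dirichlet and Regularity problems}

Recall that $\Phi(\nu)\in A_p^{\mathcal R}(\R)$ means that $M$ is bounded from $L^{p,1}(\Phi(\nu))$ to $L^{p,\infty}(\Phi(\nu))$.

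\begin{proof}[Proof of Theorem \ref{thm:DR}]
In both parts we take $f=g\circ\Phi$ and $v=P[f]\circ\Phi^{-1}$. Once we know that $\int|f|(1+t^2)^{-1}dt<\infty$, Theorem \ref{thm:fatou}(1) and Lemma \ref{lem:sector}(1) show that $v$ solves the Dirichlet problem with datum $g$.

\medskip\noindent
(1) This is the argument of \cite{CO,BYC}, with Lemma \ref{lem:sector}(1) in place of their comparison of cones. The integral above is finite because $Mf<\infty$ a.e. Moreover, $(\M_\alpha v)\circ\Phi\le\N_\beta P[f]\lesssim Mf$, and the estimate follows by a change of variables.

\medskip\noindent
(2) \textbf{Existence.} Arc-length is an increasing, locally absolutely continuous function of $t$. Hence $f$ is locally absolutely continuous, with $f'=T(g')$. In each of the three cases we have seen that $T(g')\in\Ll$. This gives $\int|f|(1+t^2)^{-1}dt<\infty$ by Fubini's theorem, and $f(t)=o(|t|)$ by dominated convergence. Differentiating $P[f]$ and integrating by parts,
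\[
F_v(z)=-\frac i\pi\int_\R\frac{f(t)}{(t-z)^2}\,dt=-i\,\Cc(f')(z).
\]
Thus $|\nabla v|=|\nabla v_{g'}|$, and the required estimate is the one already proved for the Neumann datum $g'$.

\medskip\noindent
\textbf{Uniqueness.} In the first two cases, let $\tilde v$ be a solution with $\M_\alpha(\nabla\tilde v)\in Y$. By \eqref{eq:isometry} and \eqref{eq:embed}, Proposition \ref{prop:unique} applies to $F=F_{\tilde v}$. For a.e.\ $t$, the function $F$ is bounded near $t$ in the convex set $\Gamma_\beta(t)$. So $u=\tilde v\circ\Phi$ has a limit at $t$ within this cone, and by Lemma \ref{lem:sector}(1) the limit is $f(t)$. For any two such points $a<b$,
\[
f(b)-f(a)=\lim_{y\to0}\int_a^b\re F(x+iy)\,dx=\int_a^b\re F^*,
\]
because $\partial_xu=\re F$ and $F=P[F^*]$. Hence $\re F^*=f'$, and \eqref{eq:rep} gives $F=-i\,\Cc(f')=F_v$. So $\tilde v-v$ is a constant, and the boundary values show that it is $0$.
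\end{proof}

\section{An example in the half-plane}\label{sec:example}

The space $H^1_{at}(\Lambda,\nu)$ of \cite{BYC} is defined as in Definition \ref{def:atom}, but with the cancellation $\int a\,\nu\,ds=0$. We show that Theorem \ref{thm:hardy} fails for that space.

Take $\Omega=\Hp$, $\Phi(z)=z$ and
\[
\nu=1+\one_{(0,1)},\qquad a=\tfrac1{10}\big(\one_{(0,1)}-2\cdot\one_{(-1,0)}\big).
\]
Since $1\le\nu\le2$, we have $\nu\in A_1(\R)$ and $L^1(\nu)=L^1(\R)$. The function $a$ is supported in $J=(-2,2)$, and it satisfies $|a|\le\frac15=1/\nu(J)$ and $\int a\,\nu=0$. So it is an atom in the sense of \cite{BYC}.

Suppose that $v$ solves the Neumann problem with datum $a$ and that $\M_\alpha(\nabla v)\in L^1(\nu)$. By Proposition \ref{prop:unique}, $F_v=\Cc a$. But $\int a=-\frac1{10}\ne0$, so $|\Cc a(z)|\simeq1/|z|$ for large $|z|$. Hence $\M_\alpha(\nabla v)(t)\gtrsim1/|t|$ for large $|t|$, which contradicts its integrability.

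\end{document}
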